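\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Restoring the flesh of the skeleton solution:\\
a constraint-exact Hamiltonian for multiple black-hole systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skeleton model of Faye, Jaranowski and Sch\"afer describes several black
holes by a conformally flat metric, at the price of deleting a ``flesh'' term
from the Hamiltonian constraint. We show that this deletion can be avoided. A
suitable definition of the rest masses turns the Arnowitt-Deser-Misner (ADM)
energy of puncture data, which solve the vacuum constraints exactly, into a
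Hamiltonian. It is exact in the Brill-Lindquist limit and at the first
post-Newtonian (1PN) order. For local speeds below $2c/\sqrt5$ it is also exact
in special relativity and for a test black hole moving among the other holes.
The Komar mass exceeds the ADM mass by the time derivative of the virial, for
any number of holes and any motion. An explicit formula, made of algebraic
equations and one convergent integral, is proved to reproduce this Hamiltonian
through second order in the momenta at all separations, through order $G^2$,
and through 3PN order. The skeleton reproduces it only through 1PN order. The
3PN divergence that motivated the skeleton is replaced by a logarithm of the
ratio of separation to mass. For binaries, the 3PN Hamiltonian and the energy
of circular orbits are obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Analytical models of interacting black holes that remain meaningful in strong
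fields are rare, especially for more than two bodies. The skeleton solution of
Faye, Jaranowski and Sch\"afer \cite{FJS} is one of them. Its Hamiltonian
follows from $\cN$ algebraic equations. It is exact for test bodies, in special
relativity, at the first post-Newtonian (1PN) order, and for the time-symmetric
data of Brill and Lindquist \cite{BL} (see also \cite{GS,SJ}). The model takes
the space metric to be conformally flat and the field momentum to be of
Bowen-York type \cite{BY}. In addition, it removes from the Hamiltonian
constraint a non-compact term, called the flesh. The reason given in \cite{FJS}
is that the flesh produces poles in dimensional regularization at the 3PN
order, so that the conformally flat point-mass dynamics appears not to exist
there. The removal has a cost. Bode \emph{et al.} \cite{Bode} found that the
resulting constraint violation changes the masses of the holes during an
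evolution, and that the binding energy differs from that of constraint-satisfying
data by up to 20\%.

With the flesh kept, the constraints are solved by the puncture data of Brandt
and Br\"ugmann \cite{BB}. Their energy has been used numerically as an
effective potential, at fixed horizon areas \cite{Baum} following Cook
\cite{Cook}, or at fixed masses of the inner sheets \cite{Baker} following the
variational principle of Blackburn and Detweiler \cite{BD}. Orbits have also
been selected by equating Komar and ADM masses \cite{TBL,TB}. The analytical
studies known to us expand the data to low orders in the momenta or in the
inverse separation \cite{Dain,DBP,BY3}. For point masses, the conformally flat
energy is known through 2PN order \cite{FJS}.

In this paper we build on puncture data a Hamiltonian $H$ for $\cN$ non-rotating
holes. We prove that \emph{(i)} $H$ has the exact limits of the skeleton, and
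the test-body limit now holds in the field of any number of moving holes;
\emph{(ii)} the equality of Komar and ADM masses, shown in \cite{FJS} for
circular binaries, is a case of a virial identity valid for all motions;
\emph{(iii)} an explicit Hamiltonian $H_*$ differs from $H$ only at the order
$G^3p^4$, which is 4PN, whereas the skeleton differs from $H$ at the order
$G^2p^2$, which is 2PN. As an application we compute the 3PN dynamics of a
binary. No regularization is used.

Conformal flatness itself is retained. Consequently $H$ departs from the
Einsteinian Hamiltonian \cite{SJ,HSB} at the 2PN order, and its flow is a model
for the evolution rather than a solution of the evolution equations. Conformal
flatness also limits the speed of a Bowen-York hole to about $0.9c$ \cite{CY}.
Our results on $H$ cover speeds up to $2c/\sqrt5\simeq0.89c$.

\section{Description of the black holes by puncture data}

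We set $G=c=1$. The holes have distinct positions $\bx_A$ and momenta $p_A$. We
write $r_A=|\bx-\bx_A|$, $n_A=(\bx-\bx_A)/r_A$, $r_{AB}=|\bx_A-\bx_B|$ and
$n_{AB}=(\bx_A-\bx_B)/r_{AB}$. Contractions and space integrals refer to the
flat metric. The space metric and the extrinsic curvature are
$\gamma_{ij}=\Psi^4\delta_{ij}$ and $K_{ij}=\Psi^{-2}\Pi_{ij}$, where
$\Pi=\sum_A\Pi_A$ and
\begin{equation}
\Pi_A^{ij}=\frac{3}{2r_A^2}\left[p_A^in_A^j+p_A^jn_A^i
-(\delta^{ij}-n_A^in_A^j)\,p_A\cdot n_A\right].
\end{equation}
The field momentum $\pi^i_{\,j}$ of \cite{FJS} is $-\Pi_{ij}$. One has
\begin{equation}\label{Pi2}
\partial_j\Pi_A^{ij}=8\pi p_A^i\,\delta(\bx-\bx_A),\qquad
|\Pi_A|^2=\frac{\frac{15}{2}p_A^2+6q_A(n_A)}{r_A^4},\qquad
q_A(n)\equiv\frac{3(n\cdot p_A)^2-p_A^2}{2}.
\end{equation}
Away from the punctures, the vacuum constraints reduce to
\begin{equation}\label{constraint}
\Psi=\psi+w,\qquad \psi=\lambda+\sum_A\frac{a_A}{2r_A},\qquad
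-\Delta w=s\equiv\tfrac18|\Pi|^2\Psi^{-7}.
\end{equation}
For all positive $\lambda$ and $a_A$ this equation has a unique regular solution
$w\ge0$ on $\mathbb R^3$ that vanishes at infinity \cite{BB}. It depends
analytically on the parameters (Appendix \ref{app:an}). The constant $\lambda$
is usually set to one. We keep it free, because the energy and the lapse will be
derivatives with respect to it.

Equation \eqref{constraint} is the Euler equation of a convex functional, which
$w$ minimizes among the functions $v\ge0$ that vanish at infinity:
\begin{equation}
\cI[v]=\frac1{4\pi}\int|\nabla v|^2+\frac1{96\pi}\int|\Pi|^2(\psi+v)^{-6}.
\end{equation}
We put $I=\cI[w]$ and
\begin{equation}
\Phi=\lambda\sum_Aa_A+\sum_{A<B}\frac{a_Aa_B}{2r_{AB}}-I .
\end{equation}
Since $\cI$ is stationary at $w$, only its explicit dependence on the parameters
has to be differentiated. Using $w(\bx_A)=\int s/(4\pi r_A)$, we get
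\begin{equation}\label{dPhi}
\frac{\partial\Phi}{\partial a_A}=u_A\equiv\lambda+\sum_{B\ne A}
\frac{a_B}{2r_{AB}}+w(\bx_A),\qquad
\frac{\partial\Phi}{\partial\lambda}=\alpha_\infty\equiv\sum_Aa_A
+\frac1{2\pi}\int s .
\end{equation}
These are the coefficients of the expansions $\Psi=a_A/2r_A+u_A+O(r_A)$ and
$\Psi=\lambda+\alpha_\infty/2|\bx|+o(1/|\bx|)$. The ADM mass of the $A$th inner
sheet is therefore $a_Au_A$, and that of the outer sheet is
$\lambda\alpha_\infty$. A rescaling of the coordinates acts as
\begin{equation}\label{scale}
(\lambda,a_A,\bx_A,p_A)\to
(\lambda/\sigma,\ \sigma a_A,\ \sigma^2\bx_A,\ p_A/\sigma^2)
\end{equation}
and leaves $\Phi$ unchanged.

For an isolated hole we denote $\Phi$ by $\varphi(\lambda,a,p)$, and we put
$u=\partial_a\varphi$ and $\alpha=\partial_\lambda\varphi$. The function
$\partial_\lambda\Psi$ obeys
$\Delta\partial_\lambda\Psi=\frac78|\Pi|^2\Psi^{-8}\partial_\lambda\Psi$ on
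$\mathbb R^3$ and tends to one at infinity. It is positive by the maximum
principle. Its value at the puncture gives
\begin{equation}\label{mono}
\partial_a\alpha=\partial_\lambda u>0 .
\end{equation}
The hole has energy $\lambda\alpha$ and momentum $p/\lambda^2$. Its rest mass is
thus equal to $m$ if
\begin{equation}\label{single}
\alpha(\lambda,a,p)=\lambda^{-1}\left(m^2+p^2\lambda^{-4}\right)^{1/2}.
\end{equation}

This equation has exactly one solution $a$ whenever $|p|<2m\lambda^2$, that is,
for speeds below $2/\sqrt5$. To see this, scale to $\lambda=1$. The function
$\alpha\ge a$ is increasing in $a$, so it suffices to show that
$\alpha(0^+)\le\sqrt5|p|/2$. The invariance \eqref{scale} gives
$\alpha=au-2p\cdot\partial_p\varphi$, and dimensional analysis gives
$\varphi=au+p\cdot\partial_p\varphi$. Hence $\alpha=a-3a\,\partial_aI+2I$. The
trial function $(1+v)^4=1+\sqrt5|p|/|\bx|$ has $\cI[v]=\sqrt5|p|/4$ at $a=0$, so
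that $0\le I\le\sqrt5|p|/4$ for all $a$. Since $I$ is bounded,
$a\,\partial_aI$ tends to zero along some sequence $a\to0$. The claim follows.

\section{Hamiltonian with the flesh term}\label{sec:H}

We assign to hole $A$ the rest mass of the isolated hole that has the same
$a_A$, $p_A$ and $u_A$. If $\lambda_A$ is the asymptotic constant of that hole,
this means
\begin{equation}\label{match}
u(\lambda_A,a_A,p_A)=u_A,\qquad
\alpha(\lambda_A,a_A,p_A)=f_A(\lambda_A)\equiv
\lambda_A^{-1}\left(m_A^2+p_A^2\lambda_A^{-4}\right)^{1/2}.
\end{equation}
By \eqref{mono}, the first equation has at most one solution $\lambda_A$. This
number replaces the regularized value of $\Psi$ at a point mass. In view of
\eqref{dPhi}, Eqs.~\eqref{match} state that $(a_A,\lambda_A)$ is a critical
point of
\begin{equation}\label{G}
\cG=\Phi-\sum_A\left[\varphi(\lambda_A,a_A,p_A)-F_A(\lambda_A)\right],
\qquad F_A(\ell)\equiv\int_1^\ell f_A(\ell')\,d\ell' .
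\end{equation}
We call the configuration \emph{regular} if the critical point is
non-degenerate. The critical value $\cS(\lambda;m_A,\bx_A,p_A)$ is then locally
analytic, and we define
\begin{equation}\label{H}
H(m_A,\bx_A,p_A)\equiv\left.\frac{\partial\cS}{\partial\lambda}
\right|_{\lambda=1}=\alpha_\infty .
\end{equation}
Thus $H$ is the ADM energy of an exact solution of the vacuum constraints. For
$\cN=1$, Eqs.~\eqref{match} give $\lambda_1=\lambda$ and \eqref{single}, so that
$H=(m^2+p^2)^{1/2}$. The Hessian determinant is then
$-(\partial_\lambda u)^2\ne0$.

We now introduce the explicit counterpart of $H$. Let $\alpha_A$ and $\Psi_A$
solve the algebraic system
\begin{equation}\label{alg}
\alpha_A=f_A(\Psi_A),\qquad
\Psi_A=\lambda+\sum_{B\ne A}\frac{\alpha_B}{2r_{AB}} .
\end{equation}
They form a critical point $(a_A,\lambda_A)=(\alpha_A,\Psi_A)$ of
\begin{equation}
\cG_0=\lambda\sum_Aa_A+\sum_{A<B}\frac{a_Aa_B}{2r_{AB}}
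-\sum_A\left[\lambda_Aa_A-F_A(\lambda_A)\right].
\end{equation}
The critical value $\cS_0$ satisfies $\partial_\lambda\cS_0=\sum_A\alpha_A$. We
define the flesh integral
\begin{equation}\label{R}
R=\frac1{96\pi}\int\Big(|\Pi|^2\Psi_\alpha^{-6}
-\sum_A|\Pi_A|^2\psi_A^{-6}\Big),\qquad
\Psi_\alpha\equiv\lambda+\sum_A\frac{\alpha_A}{2r_A},\qquad
\psi_A\equiv\Psi_A+\frac{\alpha_A}{2r_A},
\end{equation}
in which every term converges absolutely, and
\begin{equation}\label{Hstar}
H_*=\left[\sum_A\alpha_A-\frac{dR}{d\lambda}\right]_{\lambda=1}.
\end{equation}
The derivative is taken at fixed $m_A$, $\bx_A$, $p_A$. The relation between $H$
and $H_*$ is given by the two following statements.

\emph{(a) Slow motion.} For arbitrary masses and separations, $H$ is defined
near $p_A=0$, it equals the Brill-Lindquist energy at $p_A=0$, and
\begin{equation}\label{slow}
H=H_*+O(p^4).
\end{equation}

\emph{(b) Large separations.} Let the ratios $m_A/\eps$ and the $r_{AB}$ lie
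between fixed positive bounds, and let $|p_A|\le\kappa m_A$ with $\kappa<2$.
Assume that $p_A=O(\eta)$, where $\eta=\eps$ (fast motion) or $\eta=\eps^{3/2}$
(post-Newtonian motion). For small $\eps$ there is a regular branch on which
\begin{equation}\label{main}
H=H_*+O(\eta^4\eps^{-\delta})
\end{equation}
for every $\delta>0$. The estimate may be differentiated with respect to
$\bx_A$, $m_A/\eps$ and $p_A/\eta$.

For fast motion the terms of order $G^n$ have size $\eps^{n+1}$, so that $H_*$
is accurate through order $G^2$. For post-Newtonian motion the $n$PN terms have
size $\eps^{n+2}$, so that $H_*$ is accurate through 3PN order.

To prove (a), note that $\cG=\cG_0$ when all momenta vanish. Eliminating
$\lambda_A=m_A/a_A$ leaves
$\lambda\sum a_A+\sum_{A<B}a_Aa_B/2r_{AB}-\sum m_A\ln a_A$ plus a constant. This
function of the $\ln a_A$ is coercive and has a positive Hessian. Its unique
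critical point is therefore regular, and it is the Brill-Lindquist solution
$a_A\lambda_A=m_A$. For small momenta,
$I=\int|\Pi|^2\psi^{-6}/96\pi+O(p^4)$, and likewise for each isolated hole.
Thus $\cG-\cG_0$ is of order $p^2$ and equals $-R+O(p^4)$ at the critical point
of $\cG_0$. First-order perturbation of the critical value gives
$\cS=\cS_0-R+O(p^4)$, which implies \eqref{slow}. Statement (b) is proved in
Appendix \ref{app:main}.

The skeleton fits into the same scheme. Its equations read \cite{FJS}
\begin{equation}
\alpha_A=f_A(\Psi_A)+p_A\cdot V_A\,\Psi_A^{-7},\qquad
p_A\cdot V_A=\sum_{B\ne A}
\frac{7p_A\cdot p_B+(n_{AB}\cdot p_A)(n_{AB}\cdot p_B)}{4r_{AB}} .
\end{equation}
They describe the critical points of
$\cG_0-\frac16\sum_Ap_A\cdot V_A\lambda_A^{-6}$, and $H_\sk$ is the
$\lambda$ derivative of the critical value. For small $\eps$ the Hessian of
$\cG_0$ has a bounded inverse. The added term therefore changes the critical
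value by $-R_\sk+O(\eta^4)$, and \eqref{main} gives
\begin{equation}\label{diff}
H-H_\sk=-\left.\frac{d(R-R_\sk)}{d\lambda}\right|_{\lambda=1}
+O(\eta^4\eps^{-\delta}),\qquad
R_\sk\equiv\frac16\sum_Ap_A\cdot V_A\,\Psi_A^{-6}.
\end{equation}
Appendix \ref{app:R} shows that $R-R_\sk=O(\eta^2\eps)$. Hence $H$ agrees with
the skeleton through order $G$ and through 1PN order. In particular, it is exact
in special relativity and reproduces the Einsteinian 1PN dynamics.

The explicit Hamiltonian $H_*$ shares the limits of the skeleton without the
restriction $\kappa<2$. Indeed, $R$ and $R_\sk$ vanish with the momenta, and they
are $O(G)$ relative to the kinetic energy. They are $O(\eps^2\ln\eps)$ when all
momenta and all masses but one are $O(\eps)$, which is the test-body limit of
\cite{FJS}.

\section{Gravitational field}

Let $\Psi$ depend on $\lambda$ along a regular branch, at fixed $m_A$, $\bx_A$
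and $p_A$. We define the lapse and the shift, at $\lambda=1$, by
\begin{equation}\label{lapse}
N=\frac{d\ln\Psi}{d\lambda},\qquad
\partial_j(\mathbb L\mathbf N)_{ij}=2\partial_j\left(N\Psi^{-6}\Pi_{ij}\right).
\end{equation}
Here $(\mathbb LW)_{ij}=\partial_iW_j+\partial_jW_i
-\frac23\delta_{ij}\partial_kW_k$, and $\mathbf N=(N^i)$ is regular on
$\mathbb R^3$ and vanishes at infinity. Differentiating \eqref{constraint}, we
see that $\chi=N\Psi$ satisfies $\Delta\chi=\frac78|\Pi|^2\Psi^{-8}\chi$ away
from the punctures. This is the maximal slicing equation. The lapse and shift
equations are thus those of \cite{FJS,TBL}, with no term deleted. The first of
Eqs.~\eqref{lapse} also fixes the values of the lapse at the punctures.

These fields govern the motion of a small hole. Add to any regular configuration
a hole of mass $m=\eps$ at a point $\mathbf y\ne\bx_A$, with
$|p|\le\kappa m\Psi(\mathbf y)^2$ and $\kappa<2$. We show in Appendix
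\ref{app:test} that the new configuration has a regular branch for small $\eps$,
on which
\begin{equation}\label{test}
H_{\cN+1}=H_\cN+\left[N\left(m^2+\gamma^{ij}p_ip_j\right)^{1/2}
-N^ip_i\right]_{\bx=\mathbf y}+O(\eps^{2-\delta}).
\end{equation}
The bracket is the geodesic Hamiltonian. For a single background hole at rest,
$\Psi=\lambda+m_1/(2\lambda r_1)$, and \eqref{lapse} gives the Schwarzschild
metric exactly.

The masses enter \eqref{G} only through $F_A$, so that
$\partial\cS/\partial m_A=\partial F_A/\partial m_A$. Differentiation with
respect to $\lambda$ gives
\begin{equation}
\frac{\partial H}{\partial m_A}=\frac{d\ln\lambda_A}{d\lambda}
\left(1+\frac{p_A^2}{m_A^2\lambda_A^4}\right)^{-1/2}.
\end{equation}
This is the effective lapse at the hole divided by its local Lorentz factor. It
is the redshift that appears in the first law of binary mechanics
\cite{FUS,LBW}.

The Komar mass is defined by $N=1-M_{\rm K}/|\bx|+o(1/|\bx|)$. Since
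$\alpha_\infty=\partial_\lambda\cS$, Eq.~\eqref{lapse} yields
$M_{\rm K}=\frac12(\partial_\lambda\cS-\partial_\lambda^2\cS)$. On the other
hand, Eqs.~\eqref{match} are invariant under \eqref{scale} with
$\lambda_A\to\lambda_A/\sigma$, and so is the energy $\lambda\alpha_\infty$.
Choosing $\sigma=\lambda$, we obtain
\begin{equation}
\lambda\,\partial_\lambda\cS(\lambda;m_A,\bx_A,p_A)
=H(m_A,\lambda^2\bx_A,\lambda^{-2}p_A).
\end{equation}
We differentiate this relation at $\lambda=1$ and use Hamilton's equations:
\begin{equation}\label{virial}
M_{\rm K}-M_{\rm ADM}=\sum_A\left(p_A\cdot\frac{\partial H}{\partial p_A}
-\bx_A\cdot\frac{\partial H}{\partial\bx_A}\right)
=\frac{d}{dt}\sum_A\bx_A\cdot p_A .
\end{equation}
The two masses are therefore equal for every rigidly rotating configuration, and
their time averages are equal for every motion with bounded positions and
momenta. The connection between this equality and the virial theorem goes back to
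\cite{GB}. For a binary with $p_1=-p_2$ orthogonal to $n_{12}$, the right-hand
side is $-r_{12}\,\partial H/\partial r_{12}$ at fixed angular momentum.

The proof uses only the scale invariance of the mass definition. It remains
valid if the sheet masses $a_Au_A$ are held fixed instead of the $m_A$. In that
case, $d(a_Au_A)/d\lambda=0$ implies $N\propto1-a_Au_A/\tilde r_A$ near each
puncture, where $\tilde r_A=a_A^2/4r_A$. These are the inner Komar conditions of
Tichy and Br\"ugmann \cite{TB}. On a regular branch, their criterion for circular
orbits is thus equivalent to the effective potential method of Baker
\cite{Baker}.

\section{Black-hole binary at the third post-Newtonian order}

For $\cN=2$ we write $r=r_{12}$, $n=n_{12}$, $q_A=q_A(n)$ and
\[
b_A=\frac{\alpha_A}{2},\qquad X=p_1\cdot p_2,\qquad
Y=(n\cdot p_1)(n\cdot p_2).
\]
The flesh integral is expanded in Appendix \ref{app:R}. At $\lambda=1$ the result
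is $R-R_\sk=T_1+T_2+O(\eta^2\eps^3\ln\eps)$, where $T_2$ follows by exchange of
labels from
\begin{align}\label{T}
T_1={}&\frac{b_2}{16r^2}\left[(15p_1^2-6q_1)\Psi_1^{-7}+X-2Y\right]
+\frac{7b_2^2}{32r^3}\left[30p_1^2+\Big(\frac{9\pi^2}{4}-12\Big)q_1
+\frac{4Y-52X}{5}\right]\nonumber\\
&-\frac{b_1b_2}{16r^3}\left[35p_1^2
+\frac{234-168\ln(r/b_1)}{5}\,q_1-\frac{63\pi^2}{64}(X-3Y)\right].
\end{align}
To the required accuracy, Eqs.~\eqref{alg} give $\Psi_1=1+m_2/2r$ and
$b_2=\frac12m_2(1+p_2^2/2m_2^2-m_1/2r)$. Both $R$ and $R_\sk$ are invariant under
\eqref{scale}, so they depend on $\lambda$ only through $\lambda^2r$ and
$\lambda^{-2}p_A$. The operator $-d/d\lambda$ in \eqref{diff} therefore
multiplies a term $p^k/r^l$ by $2(k+l)$, and it sends $\ln r$ to $-2$. We find
\begin{subequations}\label{H3}
\begin{align}
H={}&H_\sk+\delta H_{\rm 2PN}+\delta H_{\rm 3PN}+O(\eps^{6-\delta}),\\
\delta H_{\rm 2PN}={}&\frac{m_2}{4r^2}\left(15p_1^2-6q_1+X-2Y\right)
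+(1\leftrightarrow2),\\
\delta H_{\rm 3PN}={}&\frac{3p_2^2}{16m_2r^2}\left(15p_1^2-6q_1+X-2Y\right)
+\frac{m_2^2}{r^3}\left[\frac{315\pi^2}{256}q_1+\frac7{16}(Y-13X)\right]
\nonumber\\
&+\frac{m_1m_2}{r^3}\bigg[\Big(\frac{21}4\ln\frac{2r}{m_1}-\frac{297}{40}\Big)q_1
-\frac{125}{16}p_1^2-\frac5{32}(X-2Y)+\frac{315\pi^2}{2048}(X-3Y)\bigg]
+(1\leftrightarrow2).
\end{align}
\end{subequations}

The logarithm accounts for the obstruction met in \cite{FJS}. If $\Psi^{-6}$ is
expanded in powers of $G$ before integrating, the product of $|\Pi_1|^2$, of
$b_1/r_1$ and of the tidal field of the companion behaves like $r_1^{-3}$ and is
not integrable. In the unexpanded integrand this behavior stops at the throat
$r_1\sim b_1$. The Hamiltonian is therefore finite at this order, but it is not
a power series in $1/c$. For arbitrary $\cN$, Eq.~\eqref{Rexp} below shows that
the logarithms of the masses at the 3PN order are all contained in
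\begin{equation}
\frac{21}{4}\sum_A\sum_{B\ne A}\frac{m_Am_B}{r_{AB}^3}\,q_A(n_{AB})
\ln\frac{2r_{AB}}{m_A}.
\end{equation}
The factor in front of the logarithm has the form of the kinetic regularization
ambiguity of the Einsteinian 3PN Hamiltonian \cite{JS98}. There the poles cancel
against contributions of the transverse-traceless field \cite{DJS,FJS}, which is
absent here.

\section{Energy of circular orbits}

We take $m_1+m_2=1$ and $\nu=m_1m_2$, and we impose $p_1=-p_2=\nu p$ and
$n\cdot p=0$. The reduced angular momentum is $j=r|p|$, the reduced energy is
$E=(H-1)/\nu$, and $x=\Omega^{2/3}$, where $\Omega$ is the orbital frequency.
Equations \eqref{H3} become
\begin{align}
\frac{H-H_\sk}{\nu}={}&\frac{17\nu}{4}\frac{p^2}{r^2}
+\frac{51\nu^2}{16}\frac{p^4}{r^2}
+\frac{p^2}{r^3}\bigg[\nu(1-2\nu)\Big(\frac{91}{16}-\frac{315\pi^2}{512}\Big)
\nonumber\\
&\qquad-\nu^2\Big(\frac{21}8\ln\frac{4r^2}{\nu}+\frac{631}{80}
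+\frac{315\pi^2}{1024}\Big)\bigg].
\end{align}
A circular orbit of frequency $\Omega$ is a non-degenerate critical point of
$\mathcal F=E-\Omega j$ in the variables $(r,j)$. The above perturbation starts
at the 2PN order, so its square is of 4PN order. The change of $\mathcal F$ is
then obtained by evaluating it on the 1PN orbit,
\[
r=x^{-1}\left[1-\Big(1-\frac\nu3\Big)x\right],\qquad
j=x^{-1/2}\left[1+\Big(\frac32+\frac\nu6\Big)x\right],\qquad
\frac{p^2}{r^2}=x^3\left[1+(7-\nu)x\right].
\]
This gives
\begin{equation}
\delta\mathcal F=\frac{17}4\nu x^3
+\left[\Big(\frac{567}{16}-\frac{315\pi^2}{512}\Big)\nu
+\Big(\frac{945\pi^2}{1024}-\frac{813}{40}
-\frac{21}8\ln\frac4{\nu x^2}\Big)\nu^2\right]x^4,
\end{equation}
and $\delta E=\delta\mathcal F-\frac23x\,d\delta\mathcal F/dx$. The skeleton
energy is \cite{FJS}
\begin{equation}\label{Esk}
E_\sk=-\frac x2+\Big(\frac38+\frac\nu{24}\Big)x^2
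+\Big(\frac{27}{16}+\frac{29}{16}\nu-\frac{17}{48}\nu^2\Big)x^3
+\Big(\frac{675}{128}+\frac{8585}{384}\nu-\frac{7985}{192}\nu^2
+\frac{1115}{10368}\nu^3\Big)x^4+O(x^5).
\end{equation}
Adding $\delta E$, we obtain for fixed $\nu>0$
\begin{align}\label{E}
E={}&-\frac x2+\Big(\frac38+\frac\nu{24}\Big)x^2
+\Big(\frac{27}{16}-\frac{39}{16}\nu-\frac{17}{48}\nu^2\Big)x^3
+\bigg[\frac{675}{128}+\Big(\frac{525\pi^2}{512}-\frac{14095}{384}\Big)\nu
\nonumber\\
&+\Big(\frac{35}8\ln\frac4{\nu x^2}-\frac{2153}{192}
-\frac{1575\pi^2}{1024}\Big)\nu^2+\frac{1115}{10368}\nu^3\bigg]x^4
+O(x^{5-\delta}).
\end{align}
Through 2PN order this is the Wilson-Mathews energy quoted in \cite{FJS}. That
energy was derived from point masses, so the agreement is an independent check.
The 3PN term is new. It refers to the Bowen-York field momentum; the
Wilson-Mathews choice would modify the Hamiltonian at this order \cite{FJS}.

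In Table \ref{tab} the formulas are evaluated at three frequencies of the
published equal-mass puncture sequence of Ref.~\cite{TB}. That sequence keeps the
sheet masses fixed, and these differ from the $m_A$ at relative order
$(p_A/m_A)^4$. The comparison is therefore only indicative.

\begin{table}[h]
\caption{\label{tab}Reduced binding energy $E$ for $\nu=1/4$. The last column is
$4(M_{\rm ADM}/M-1)$, taken from Table I of Ref.~\cite{TB}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Omega$ & skeleton at 3PN, Eq.~\eqref{Esk} & Eq.~\eqref{E} at 2PN
& Eq.~\eqref{E} at 3PN & Ref.~\cite{TB}\\ \hline
0.027753 & $-0.0404$ & $-0.0418$ & $-0.0418$ & $-0.0419$\\
0.054988 & $-0.0542$ & $-0.0610$ & $-0.0616$ & $-0.0616$\\
0.091487 & $-0.0539$ & $-0.0768$ & $-0.0792$ & $-0.0781$
\end{tabular}
\end{ruledtabular}
\end{table}

\appendix

\section{Uniform analyticity and a variational inequality}\label{app:an}

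Let $\lambda$ and the $r_{AB}$ lie between fixed positive bounds, and let $a_A$
and $|p_A|/a_A$ be bounded above. The $a_A$ may be arbitrarily small. The symbol
$\lesssim$ denotes an inequality up to a constant that depends only on these
bounds. We claim that $w$ and $\Phi$ extend holomorphically, with uniform bounds,
to complex variations of fixed size of $\lambda$, $\bx_A$, $\ln a_A$ and
$p_A/a_A$.

Let $\mathcal K=-\Delta^{-1}$. Since $\psi\gtrsim1+a_A/r_A$ for each $A$, we have
$s\lesssim\sum_Aa_A^2(r_A+a_A)^{-4}$, and $\mathcal K$ maps this majorant to a
uniformly bounded function. Consider the map $w\mapsto w-\mathcal Ks$ on
continuous functions that vanish at infinity. It is holomorphic and uniformly
bounded for variations of fixed size of $w$ and of the parameters. To vary the
positions, we first change coordinates by
$\bx\to\bx+\sum_A\zeta_A(\bx)\,\delta\bx_A$, where the cut-off function $\zeta_A$
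equals one near $\bx_A$ and zero near the other punctures. This multiplies every
squared distance by $1+O(\delta\bx_A)$. The kernel of $\mathcal K$ and the $r_A$
thus remain holomorphic and keep their bounds.

At the real solution, the derivative of the map is $1+\mathcal KU$, with
$U=\frac78|\Pi|^2\Psi^{-8}\ge0$. Its inverse is $1-(-\Delta+U)^{-1}U$, whose norm
is at most 2 by the maximum principle. The implicit function theorem then proves
the claim for $w$. The claim for $\Phi$ follows from $\int|\nabla w|^2=\int sw$.
The same majorant shows that $R$ has such an extension.

By Cauchy's estimates, these functions have uniformly bounded derivatives of all
orders in the scaled parameters. By the Landau-Kolmogorov interpolation
inequality, a combination of them that is $O(\eps^k\ln\eps)$ on a real domain has
derivatives $O(\eps^{k-\delta})$ on compact subdomains. We use this fact whenever
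a remainder is differentiated.

Finally, let $v\ge0$ be a trial function and let
$\mathcal E=\Delta v+\frac18|\Pi|^2(\psi+v)^{-7}$ be its residual. Convexity gives
$\cI[v+h]\ge\cI[v]-\frac1{2\pi}\int h\mathcal E+\frac1{4\pi}\int|\nabla h|^2$.
Taking $h=w-v$ and using the Sobolev inequality, we obtain
\begin{equation}\label{stab}
0\le\cI[v]-I\lesssim\|\mathcal E\|_{L^{6/5}}^2 .
\end{equation}

\section{Proof of the estimate at large separations}\label{app:main}

We first treat the $a_A$ as free parameters of order $\eps$. We define $\alpha_A$
and $\Psi_A$ by
\begin{equation}\label{self}
\alpha_A=\alpha(\Psi_A,a_A,p_A),\qquad
\Psi_A=\lambda+\sum_{B\ne A}\frac{\alpha_B}{2r_{AB}},
\end{equation}
which is a contraction for small $\eps$. The quantities $\Psi_\alpha$, $\psi_A$
and $R$ are built from them as in \eqref{R}. We shall prove that
\begin{equation}\label{PhiExp}
\Phi=\Phi_0-R+O(\eta^4\ln\eps),\qquad
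\Phi_0\equiv\sum_A\varphi(\Psi_A,a_A,p_A)
-\sum_{A<B}\frac{\alpha_A\alpha_B}{2r_{AB}} .
\end{equation}

Let $w_A$, $s_A$ and $I_A$ refer to the isolated hole at $\bx_A$ with parameters
$(\Psi_A,a_A,p_A)$, and let $\Theta_A$ be its conformal factor. We write
\[
d_A=\alpha_A-a_A=\frac1{2\pi}\int s_A,\qquad
w_A=\frac{d_A}{2r_A}+v_A,\qquad\Theta_A=\psi_A+v_A,\qquad\rho_A=r_A+\eps .
\]
By uniqueness, $w_A$ and $s_A$ are even about $\bx_A$, while $\Pi_A$ is odd.
Moreover,
\begin{equation}\label{vbound}
|\Pi_A|^2\Theta_A^{-k}\lesssim\frac{\eta^2}{\rho_A^4}\quad(k\ge4),\qquad
|v_A|\lesssim\frac{\eta^2}{r_A\rho_A}.
\end{equation}
To obtain the second bound, place $\bx_A$ at the origin and write
$4\pi v_A=\int s_A(\mathbf y)(|\bx-\mathbf y|^{-1}-|\bx|^{-1})\,d^3\mathbf y$.
For $|\mathbf y|<|\bx|/2$, evenness allows us to replace the bracket by
$O(|\mathbf y|^2/|\bx|^3)$. This region and its complement both contribute
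$O(\eta^2/r_A^2)$. For $r_A<\eps$ we use instead $d_A\lesssim\eta^2/\eps$ and
$w_A\lesssim\eta^2/\eps^2$.

We take $\sum_Aw_A$ as the trial function. Its conformal factor is
$\Psi_*=\Psi_\alpha+\sum_Av_A$. Let $B_A$ be well-separated balls of fixed radius
centered at the $\bx_A$. In $B_A$ we have $\Psi_*=\Theta_A+e_A+g_A$, where
\begin{equation}\label{eA}
e_A=\sum_{B\ne A}\frac{\alpha_B}{2}\Big(\frac1{r_B}-\frac1{r_{AB}}\Big),\qquad
g_A=\sum_{B\ne A}v_B .
\end{equation}
The function $e_A$ vanishes at $\bx_A$. In $C^2(B_A)$ we have $e_A=O(\eps)$,
$\Pi-\Pi_A=O(\eta)$ and, by interior elliptic estimates, $g_A=O(\eta^2)$. For
$0\le\theta\le1$, put
\[
D_\theta=|\Pi|^2(\psi_A+\theta v_A+e_A)^{-7}-|\Pi_A|^2(\psi_A+\theta v_A)^{-7}.
\]
The term of $D_\theta$ that is linear in $e_A$ and the term that is linear in
$\Pi-\Pi_A$ are both $O(\eta^2\rho_A^{-2})$. Their leading parts are odd, so they
gain a factor $r_A$ upon symmetrization. The remaining terms are
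$O(\eta^2/\rho_A)$. Hence, in $B_A$,
\begin{equation}\label{Dbound}
|D_\theta|\lesssim\eta^2\rho_A^{-2},\qquad
|\text{even part of }D_\theta|\lesssim\eta^2\rho_A^{-1}.
\end{equation}

The residual is
$\mathcal E=\frac18(|\Pi|^2\Psi_*^{-7}-\sum_A|\Pi_A|^2\Theta_A^{-7})$. In $B_A$ it
equals $\frac18D_1+O(\eta^4\rho_A^{-4}+\eta^2)$, which is
$O(\eta^2\rho_A^{-2})$. Outside the balls it is $O(\eta^2(1+|\bx|)^{-4})$. Thus
$\|\mathcal E\|_{L^{6/5}}\lesssim\eta^2$, and \eqref{stab} gives
\begin{equation}\label{Isplit}
I=\sum_AI_A+\frac1{4\pi}\sum_{A\ne B}\int s_Aw_B
+\frac1{96\pi}\int\Big(|\Pi|^2\Psi_*^{-6}
-\sum_A|\Pi_A|^2\Theta_A^{-6}\Big)+O(\eta^4).
\end{equation}

For $A\ne B$ we have
$\frac1{2\pi}\int s_Ad_B/2r_B=d_Bw_A(\bx_B)=d_Ad_B/2r_{AB}+d_Bv_A(\bx_B)$.
Evenness of $s_A$ and \eqref{vbound} give
$\frac1{2\pi}\int s_Av_B=d_Av_B(\bx_A)+O(\eta^4)$. The second term of
\eqref{Isplit} is therefore
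\begin{equation}\label{cross}
\sum_{A<B}\frac{d_Ad_B}{2r_{AB}}+\sum_Ad_Ag_A(\bx_A)+O(\eta^4).
\end{equation}

The third term of \eqref{Isplit} becomes $R$ when all the $v_A$ are removed.
Removing them outside the balls costs $O(\eta^4)$. So does removing $v_B$ from
$|\Pi_B|^2\Theta_B^{-6}$ in $B_A$, for $B\ne A$. By \eqref{vbound} and
\eqref{Dbound}, the contribution of $g_A$ in $B_A$ is
\[
-\frac1{16\pi}\int_{B_A}(8s_A+D_1)g_A+O(\eta^6/\eps)
=-d_Ag_A(\bx_A)+O(\eta^4),
\]
which cancels the second sum in \eqref{cross}. Once $g_A$ is removed, the
contribution of $v_A$ is
$-\frac1{16\pi}\int_0^1d\theta\int_{B_A}v_AD_\theta$. Since $v_A$ is even, it is
bounded by a multiple of $\eta^4\int_{B_A}r_A^{-1}\rho_A^{-2}=O(\eta^4\ln\eps)$.
We conclude that
\[
I=\sum_AI_A+\sum_{A<B}\frac{d_Ad_B}{2r_{AB}}+R+O(\eta^4\ln\eps).
\]
Equation \eqref{PhiExp} now follows from
$I_A=\Psi_Aa_A-\varphi(\Psi_A,a_A,p_A)$ and the identity
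$a_Aa_B-d_Ad_B-a_A\alpha_B-a_B\alpha_A=-\alpha_A\alpha_B$.

It remains to pass to the critical value. Let $\cG_1$ be obtained from $\cG$ by
replacing $\Phi$ with $\Phi_0$. Equations \eqref{self} imply
$\partial\Phi_0/\partial a_A=u(\Psi_A,a_A,p_A)$. By \eqref{mono}, the critical
points of $\cG_1$ satisfy $\lambda_A=\Psi_A$ and then $\alpha_A=f_A(\Psi_A)$.
These are Eqs.~\eqref{alg}, and the critical value is $\cS_0$.

We use the variables $(a_A/\eps,\lambda_A)$. As $\eps\to0$, the function
$\cG_1/\eps$ approaches a sum of one-hole functions. For $\lambda$ close to one
and $\kappa<2$, these have non-degenerate critical points in a compact set, by
\eqref{mono} and \eqref{single}. By Appendix \ref{app:R},
$R=R^{(0)}+O(\eta^2\eps)$, where $R^{(0)}$ does not depend on $a_A$ or
$\lambda_A$. The perturbation $\cG-\cG_1+R^{(0)}$ is thus
$O(\eta^2\eps^{1-\delta})$ in $C^2$. The critical point persists, remains
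non-degenerate, and moves by $O(\eta^2\eps^{-\delta})$. This displacement changes
the critical value by $O(\eta^4\eps^{1-2\delta})$, so that
$\cS=\cS_0-R+O(\eta^4\ln\eps)$. By the implicit function theorem, the critical
point is again holomorphic on a neighborhood of fixed size. We may therefore
differentiate, and we obtain \eqref{main}.

\section{Proof of the test-body limit}\label{app:test}

Unlabeled quantities refer to the background. The label 0 refers to an isolated
hole at $\mathbf y$ with asymptotic constant $\Psi(\mathbf y)$, with $a_0$ of
order $\eps$ and with $p_0=O(\eps)$. We use the trial function $w+w_0$. Its
conformal factor is $\Psi+z$, where $z=a_0/2r_0+w_0\lesssim\eps/r_0$. Near
$\mathbf y$ we have $\Psi+z-\Theta_0=O(r_0)$. The residual is therefore
$O(\eps r_0^{-2}(1+|\bx|)^{-2})$, and \eqref{stab} gives
\[
I_{\cN+1}=I+I_0+\frac1{2\pi}\int sw_0
+\frac1{96\pi}\int\Big[|\Pi+\Pi_0|^2(\Psi+z)^{-6}-|\Pi|^2\Psi^{-6}
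-|\Pi_0|^2\Theta_0^{-6}\Big]+O(\eps^2).
\]
The terms in $|\Pi|^2$ contribute $-\frac1{2\pi}\int sz+O(\eps^2)$. Together with
the integral of $sw_0$, they give $-a_0w(\mathbf y)$. Near $\mathbf y$, the terms
in $|\Pi_0|^2$ are $O(\eps^2\rho_0^{-3})$, and dropping $z$ from the cross term
changes it by $O(\eps^2r_0^{-2}\rho_0^{-1})$. Both errors integrate to
$O(\eps^2\ln\eps)$, and the rest of space contributes $O(\eps^2)$ to them. Hence
\[
\Phi_{\cN+1}=\Phi+\varphi(\Psi(\mathbf y),a_0,p_0)
-\frac1{48\pi}\int\Pi_0\cdot\Pi\,\Psi^{-6}+O(\eps^2\ln\eps).
\]

Consider the critical point equations for the variables $(a_0/\eps,\lambda_0)$,
divided by $\eps$, together with those for the background. At $\eps=0$ they
reduce to $\lambda_0=\Psi(\mathbf y)$, to Eq.~\eqref{single}, and to the
unperturbed background equations. Their Jacobian is block triangular and
invertible. A regular branch thus exists, and
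\[
\cS_{\cN+1}=\cS+F_0(\Psi(\mathbf y))
-\frac1{48\pi}\int\Pi_0\cdot\Pi\,\Psi^{-6}+O(\eps^{2-\delta}).
\]
We now differentiate with respect to $\lambda$. The second term gives
$N\Psi f_0(\Psi)$, which is the square root term of \eqref{test}. The third gives
$\frac1{8\pi}\int\Pi_0\cdot N\Psi^{-6}\Pi$. The tensor $\Pi_0$ is of the form
$\mathbb LW$ \cite{BY}. By \eqref{lapse} and \eqref{Pi2}, the last integral
therefore equals
$\frac1{16\pi}\int\Pi_0\cdot\mathbb L\mathbf N=-p_{0i}N^i(\mathbf y)$. This proves
\eqref{test}.

\section{Expansion of the flesh integral}\label{app:R}

Let $b_A=\alpha_A/2$ and $Z=\sum_Ab_A/r_A$, so that
$\Psi_\alpha=\lambda+Z=\psi_A+e_A$, with $e_A$ given by \eqref{eA}. We shall show
that
\begin{align}\label{Rexp}
R={}&\frac1{96\pi}\sum_A\int|\Pi_A|^2
\left(-6\psi_A^{-7}e_A+21\lambda^{-8}e_A^2\right)\nonumber\\
&+\frac1{48\pi}\sum_{A<B}\int\Pi_A\cdot\Pi_B
\left(\lambda^{-6}-6\lambda^{-7}Z+21\lambda^{-8}Z^2\right)
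+O(\eta^2\eps^3\ln\eps).
\end{align}
Near each puncture the angular integration is performed first.

We need one identity. For a function $f$ of the radius, put
$\xi=\bx-\bx_A$ and
\begin{equation}\label{Wf}
W_f=-\frac18\int_{r_A}^\infty d\rho\,f(\rho)
\left[\frac{15p_A}{\rho^2}+\frac{6(p_A\cdot\xi)\xi-3\xi^2p_A}{\rho^4}\right].
\end{equation}
The bracket is a conformal Killing vector in $\xi$. Only the lower limit of the
integral contributes to $\mathbb LW_f$, and one finds
$\mathbb LW_f=f(r_A)\Pi_A$. An integration by parts then gives
$\int f\,\Pi_A\cdot\Pi_B=-16\pi\,p_B\cdot W_f(\bx_B)$. For the pair $(1,2)$ this
reads
\begin{equation}\label{radial}
\int f(r_1)\,\Pi_1\cdot\Pi_2=2\pi\int_r^\infty d\rho\,f(\rho)
\left[\frac{15X}{\rho^2}+\frac{3r^2(2Y-X)}{\rho^4}\right].
\end{equation}
In particular, $\Pi_A\cdot\Pi_B$ has zero mean on small spheres about $\bx_A$.

The first line of \eqref{Rexp} is a Taylor expansion in $e_A$. Near a puncture
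$C\ne A$, its remainder is
$O(\eta^2\min(\eps^2r_C^{-2},\eps^3r_C^{-3}))$. Near $\bx_A$, the remainder and
the replacement of $\psi_A^{-8}$ by $\lambda^{-8}$ cost
$O(\eta^2\eps^3r_A^{-2}\rho_A^{-1})$. Both errors integrate to
$O(\eta^2\eps^3\ln\eps)$.

For the second line, let $h(Z)$ be the remainder of the Taylor expansion of
$(\lambda+Z)^{-6}$. It satisfies $|h|\lesssim\min(Z^2,Z^3)$,
$|h'|\lesssim\min(Z,Z^2)$ and $|h''|\lesssim\min(1,Z)$. The first bound suffices
away from $\bx_A$ and $\bx_B$. Near $\bx_A$, write $Z=b_A/r_A+Z'$, where
$Z'=O(\eps)$ is smooth, and expand in $Z'$. The radial term $h(b_A/r_A)$
contributes nothing, by \eqref{radial}. In the term $h'(b_A/r_A)Z'$, the value of
$Z'\Pi_B$ at $\bx_A$ drops out by parity. What is left is
$O(\eta^2\eps^3r_A^{-2}\rho_A^{-1})$. This proves \eqref{Rexp}.

The same parity arguments show that the integrals in \eqref{Rexp} converge. By
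\eqref{radial} with $f=1$, the leading term is
$R^{(0)}=\frac16\lambda^{-6}\sum_Ap_A\cdot V_A$. It is also the leading term of
$R_\sk$. The others are $O(\eta^2\eps)$; for those linear in $e_A$ this follows
from \eqref{J1} below.

We now evaluate the integrals for a pair of holes at $\lambda=1$. Let $r_<$ and
$r_>$ be the smaller and the larger of $\rho$ and $r$. Equation \eqref{Pi2} and
the multipole expansion of $1/r_2$ give
\[
J_1\equiv\int|\Pi_1|^2\psi_1^{-7}\Big(\frac1{r_2}-\frac1r\Big)
=30\pi p_1^2\int_r^\infty\frac{d\rho}{\rho^2}
\Big(\frac1\rho-\frac1r\Big)\psi_1^{-7}
+\frac{24\pi}5q_1\int_0^\infty\frac{d\rho}{\rho^2}
\frac{r_<^2}{r_>^3}\,\psi_1^{-7},
\]
where $\psi_1=\Psi_1+b_1/\rho$. For $\rho>r$ we expand in $b_1$. For $\rho<r$ we
use
\[
\int_0^r\Big(1+\frac b\rho\Big)^{-7}d\rho
=r-7b\ln\frac rb+\frac{223}{20}\,b+O(b^2/r).
\]
The result is
\begin{equation}\label{J1}
J_1=\frac{\pi(6q_1-15p_1^2)}{r^2\Psi_1^7}
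+\frac{\pi b_1}{r^3}\left[35p_1^2+\frac{234-168\ln(r/b_1)}5\,q_1\right]
+O(\eta^2\eps^2\ln\eps).
\end{equation}

Next, we write
$(r_2^{-1}-r^{-1})^2=(r_2^{-2}-r^{-2})-2r^{-1}(r_2^{-1}-r^{-1})$. The second
piece is integrated by \eqref{J1} with $b_1=0$ and $\Psi_1=1$. The spherical mean
of $r_2^{-2}$ is $\sum_{k\ge0}r_<^{2k}r_>^{-2k-2}/(2k+1)$. With the weight
$d\rho/\rho^2$, the ranges $\rho<r$ and $\rho>r$ contribute $\pm1/(2r^3)$ to the
first piece, so that its $p_1^2$ part vanishes. Its $q_1$ part follows from
\[
\frac{q_1(n_1)}{r_1^4}=\frac3{16}\Big[(p_1\cdot\nabla)^2
-\frac{p_1^2}3\Delta\Big]\frac1{r_1^2},\qquad
\int\frac1{r_1^2r_2^2}=\frac{\pi^3}r .
\]
Altogether,
\begin{equation}\label{J2}
\int|\Pi_1|^2\Big(\frac1{r_2}-\frac1r\Big)^2
=\frac\pi{r^3}\left[30p_1^2+\Big(\frac{9\pi^2}4-12\Big)q_1\right].
\end{equation}
Equation \eqref{radial} gives
\begin{equation}\label{K}
\int\Pi_1\cdot\Pi_2=\frac{4\pi(7X+Y)}r,\qquad
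\int\frac{\Pi_1\cdot\Pi_2}{r_1}=\frac{\pi(27X+6Y)}{2r^2},\qquad
\int\frac{\Pi_1\cdot\Pi_2}{r_1^2}=\frac{\pi(44X+12Y)}{5r^3}.
\end{equation}

For the last integral, Eq.~\eqref{Wf} shows that $\Pi_A/r_A=\mathbb LW_A$, with
$W_A=-3[9p_A+2(p_A\cdot n_A)n_A]/(32r_A^2)$. The Fourier transform of $W_A$ about
$\bx_A$ is $\hat W_A=-3\pi^2[10p_A-(p_A\cdot\hat k)\hat k]/(16k)$. The integral of
$\mathbb LW_1\cdot\mathbb LW_2$ is the inverse Fourier transform, at
$\bx_1-\bx_2$, of
\[
2k^2\Big[\hat W_1\cdot\hat W_2
+\tfrac13(\hat k\cdot\hat W_1)(\hat k\cdot\hat W_2)\Big]
=\frac{9\pi^4}{128}\left[100X+8(\hat k\cdot p_1)(\hat k\cdot p_2)\right].
\]
The constant is a contact term, and $\hat k_i\hat k_j$ transforms into
$(\delta_{ij}-3n_in_j)/(4\pi r^3)$. Therefore
\begin{equation}\label{K3}
\int\frac{\Pi_1\cdot\Pi_2}{r_1r_2}=\frac{9\pi^3}{64}\,\frac{X-3Y}{r^3}.
\end{equation}
We insert \eqref{J1}--\eqref{K3} into \eqref{Rexp} and subtract
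\[
R_\sk=\frac{7X+Y}{24r}\left[2-\frac{6(b_1+b_2)}r
+\frac{21(b_1^2+b_2^2)}{r^2}\right]+O(\eta^2\eps^3).
\]
This yields Eq.~\eqref{T}.

\end{document}
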